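\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[pdfencoding=auto]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\QSym}{QSym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Shuffle algebras from barred permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
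Gessel and Zhuang used noncommutative symmetric functions to prove that the
permutation statistics $(\pk,\des)$, $(\lpk,\des)$, $(\udr,\des)$, and $\udr$
are shuffle-compatible and to determine their shuffle algebras. We give a
short, self-contained proof of these theorems in full, with the same explicit
isomorphisms. The proof counts the ways to cut a permutation into blocks that
alternately increase and decrease. Counting block by block gives the
multiplication rule, and counting letter by letter gives the formulas for all
four statistics at once. A few more lines recover Yang and Yan's theorem that
$(\udr,\pk,\des)$ is shuffle-compatible and describe its shuffle algebra.
\end{abstract}

\noindent\textbf{\small Keywords:} {\small permutations, shuffles, permutation
statistics, shuffle algebras, barred permutations, Hadamard products}

\tableofcontents

\section{Introduction}

In this paper, a \textit{permutation} of \textit{length} $|\pi|=n$ is a word
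$\pi=\pi_1\cdots\pi_n$ whose letters are distinct positive integers. A
\textit{statistic} is a function on permutations that depends only on the
relative order of the letters. We are concerned with four statistics. The
\textit{descent number} $\des(\pi)$ counts the indices $i$ with
$\pi_i>\pi_{i+1}$, and the \textit{peak number} $\pk(\pi)$ counts those with
$\pi_{i-1}<\pi_i>\pi_{i+1}$. The \textit{left peak number} $\lpk(\pi)$ is the
number of peaks of the word $0\pi$. The \textit{number of up-down runs}
$\udr(\pi)$ is the number of maximal monotone factors of $0\pi$, or $0$ if
$\pi$ is empty. For example, these statistics take the values $2$, $1$, $2$,
and $4$ on $41352$.

Two permutations $\pi$ and $\sigma$ are \textit{disjoint} if they share no
letter. In that case $S(\pi,\sigma)$ denotes the set of their
\textit{shuffles}, the words obtained by interleaving them; for instance,
$S(31,2)=\{312,321,231\}$. A statistic $\st$ is \textit{shuffle-compatible} if
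its distribution over $S(\pi,\sigma)$ is always determined by $\st(\pi)$,
$\st(\sigma)$, $|\pi|$, and $|\sigma|$. These distributions are then the
structure constants of an algebra, the \textit{shuffle algebra} of $\st$.

The shuffle-compatibility of $\des$ goes back to Stanley's $P$-partitions
\cite{Stanley}, and that of $\pk$ and $\lpk$ follows from the enriched
$P$-partitions of Stembridge \cite{Stembridge} and Petersen \cite{Petersen}.
Gessel and Zhuang \cite{GZ} introduced the general notion. Their principal new
results \cite[Theorems 5.9--5.12]{GZ} say that $(\pk,\des)$, $(\lpk,\des)$,
$(\udr,\des)$, and $\udr$ are shuffle-compatible, and identify each shuffle
algebra with an explicit algebra of power series. Their proof passes from
quasisymmetric functions to the dual coalgebra of noncommutative symmetric
functions, and develops two criteria in terms of monoidlike elements. It then
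applies these criteria to three ribbon expansions taken from Zhuang
\cite{Zhuang}, each of which has to be inverted. Later, Baker-Jarvis and Sagan
\cite{BS} gave bijective proofs for several statistics, including $\udr$ and
$(\udr,\pk)$, and Yang and Yan \cite{YY} did so for $(\udr,\pk,\des)$. These
bijections establish shuffle-compatibility, but they do not produce the
descriptions of the algebras.

We prove the four theorems of Gessel and Zhuang directly. The coefficients of
their power series count certain barred permutations, and we show that two
elementary facts about these objects are all that is needed. The proof uses no
symmetric functions of any kind, no coalgebras, and no inversion, and it
relies on no outside result.

In Section \ref{s-perms}, we define these barred permutations and prove the two
facts. In Section \ref{s-algebras}, we recall shuffle algebras and explain how
to recognize one. In Section \ref{s-main}, we prove the main theorem, which
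treats the three pairs together, and we specialize it to $\udr$, $\pk$, $\lpk$,
and $\des$. In Section \ref{s-misc}, we prove the one remaining assertion of
the four theorems, a second description of the $(\pk,\des)$ shuffle algebra.
There we also treat $(\udr,\pk,\des)$ and recover the general criterion
\cite[Theorem 4.3]{GZ}.

The ingredients of the proof have a history. Barred permutations are a
classical tool; see Gessel and Stanley \cite{GS}. Lemma \ref{l-merge} is, in
other words, the fundamental lemma of enriched $P$-partitions for a union of
two chains \cite{Stembridge,Petersen,Grinberg}, and its version for increasing
blocks is used in \cite[Section 2.4]{GZ}. A weight like our $y$ appears in
\cite{Petersen,GV,Zhuang} and in the asymmetric shelf shuffle \cite{Tripathi}.
The closest earlier work is Zhuang's. The three product formulas that we draw
from Lemma \ref{l-count} are equivalent to his expansions
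\cite[Lemmas 4.1, 4.6, and 4.11]{Zhuang}, and we owe to that paper the idea of
placing a minimal set of bars letter by letter. Our contribution is to obtain
all three formulas from the single identity \eqref{e-gap}, and to observe that
the objects being counted already multiply correctly, so that the algebraic
part of the original argument can be dropped. The proofs in Sections
\ref{s-alt} and \ref{s-triple} are also new, as far as we know.

\section{Permutations and descents}
\label{s-perms}

\subsection{Direction words}

Let $\pi$ have length $n\ge1$. Its \textit{direction word} is
$d=d_1\cdots d_{n-1}$, where $d_i$ is the sign $+$ if $\pi_i<\pi_{i+1}$ and the
sign $-$ otherwise. Every word of $n-1$ signs arises in this way. A
\textit{run} of a word of signs is a maximal constant factor. Thus $\des(\pi)$
is the number of minus signs in $d$, and $\udr(\pi)$ is the number of runs of
${+}d$. Also, $\pk(\pi)$ and $\lpk(\pi)$ count the factors ${+}{-}$ in $d$ and
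in ${+}d$, respectively.

Define
\[
M(+,+)\coloneqq1+yt^2,\qquad M(-,-)\coloneqq y+t^2,\qquad
M(+,-)=M(-,+)\coloneqq t(1+y),
\]
and give a word of signs $e=e_0\cdots e_m$ the weight
$\wt(e)\coloneqq\prod_{i=1}^m M(e_{i-1},e_i)$. If $e$ has $n_+$ plus signs in
$r_+$ runs and $n_-$ minus signs in $r_-$ runs, then
\begin{equation}
\label{e-wt}
\wt(e)=(1+yt^2)^{n_+-r_+}\,(y+t^2)^{n_--r_-}\,\bigl(t(1+y)\bigr)^{r_++r_--1}.
\end{equation}
We attach to each of our three pairs a padded copy of $d$. When the pair takes
the value $(j,k)$ on $\pi$, the four parameters of the padded word are as
follows.
\begin{equation}
\label{e-table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc}
\text{statistic}&\text{word}&n_+&n_-&r_+&r_-\\ \hline
(\pk,\des)&{-}d{+}&n-k&k+1&j+1&j+1\\
(\lpk,\des)&{+}d{+}&n-k+1&k&j+1&j\\
(\udr,\des)&{+}d&n-k&k&\ceil{j/2}&\floor{j/2}
\end{array}
\end{equation}

\begin{prop}[Possible values]
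\label{p-values}
The values $(j,k)$ attained on permutations of length $n\ge1$ are exactly the
following.
\begin{itemize}
\item[\normalfont(a)] For $(\pk,\des)$: those with
$0\le j\le\floor{(n-1)/2}$ and $j\le k\le n-j-1$.
\item[\normalfont(b)] For $(\lpk,\des)$: $(0,0)$, and those with
$1\le j\le\floor{n/2}$ and $j\le k\le n-j$.
\item[\normalfont(c)] For $(\udr,\des)$: $(1,0)$, and those with
$2\le j\le n$ and $\floor{j/2}\le k\le n-\ceil{j/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Since $d$ is arbitrary, the runs of the padded word can have any positive
lengths with the correct sum. So the only constraints in \eqref{e-table} are
$n_+\ge r_+\ge1$, together with either $n_-\ge r_-\ge1$ or $n_-=r_-=0$.
\end{proof}

\subsection{Barred permutations}

Let $\eps$ be a sign and let $p\ge0$. An \textit{$(\eps,p)$-barring} of $\pi$ is
a factorization of $\pi$ into $p$ possibly empty \textit{blocks}, subject to
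one rule. The blocks are assigned the \textit{directions}
$\eps,-\eps,\eps,\dots$ from left to right; those of direction $+$ must be
increasing and those of direction $-$ must be decreasing. The weight of a
barring is $y^m$, where $m$ is the number of letters in blocks of direction
$-$. For example, $25\,|\,43\,|\,|\,6\,|\,1$ is a $(+,5)$-barring of weight
$y^3$.

Let $Z^\eps_p(\pi)$ be the total weight of the $(\eps,p)$-barrings of $\pi$. If
$\pi$ is empty then $Z^\eps_p(\pi)=1$ for all $p\ge0$, and otherwise
$Z^\eps_0(\pi)=0$.

\begin{lem}
\label{l-merge}
For disjoint permutations $\pi$ and $\sigma$, we have
\[
Z^\eps_p(\pi)\,Z^\eps_p(\sigma)=\sum_{\tau\in S(\pi,\sigma)}Z^\eps_p(\tau).
\]
\end{lem}

\begin{proof}
Given barrings of $\pi$ and $\sigma$, merge their $i$th blocks into one
monotone block of the same direction, for every $i$. The result is a barring of
a shuffle of $\pi$ and $\sigma$, and its weight is the product of the two
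weights. Conversely, a barred shuffle comes from exactly one pair of barrings,
found by erasing the letters of $\sigma$ and of $\pi$, respectively.
\end{proof}

Below, $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one, and
$2\N=\{0,2,4,\dots\}$.

\begin{lem}
\label{l-count}
Let $\pi$ have length $n\ge1$ and direction word $d$, and let $\eps$ and $\eta$
be signs. Then
\[
\sum_p Z^\eps_p(\pi)\,t^p=\frac{t\,\wt(\eps d\eta)}{(1-t^2)^{n+1}},
\]
where the sum is over those $p\ge1$ for which the last block has direction
$\eta$, that is, over odd $p$ if $\eta=\eps$ and over even $p$ if
$\eta\ne\eps$.
\end{lem}

\begin{proof}
Set $d_0=\eps$ and $d_n=\eta$. A barring is specified by the numbers
$m_0,\dots,m_n$ of bars in the $n+1$ gaps, where gap $i$ follows the first $i$
letters. The direction reverses at each bar. We first choose, for every $i$,
the direction $s_i$ of the block containing $\pi_i$, and then choose the bars.

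For $0<i<n$, there are two conditions on $m_i$: it is odd exactly when
$s_i\ne s_{i+1}$, and it can be zero only when $s_i=s_{i+1}=d_i$. Its least
value is therefore $0$, $1$, or $2$ according as both, one, or neither of $s_i$
and $s_{i+1}$ equals $d_i$. In other words, the conditions say that
\begin{equation}
\label{e-gap}
m_i\in\chi(s_i\ne d_i)+\chi(s_{i+1}\ne d_i)+2\N.
\end{equation}
At the two ends only parity matters, so $m_0\in\chi(s_1\ne d_0)+2\N$ and
$m_n\in\chi(s_n\ne d_n)+2\N$.

Each term $\chi(\cdot)$ involves only one of the $s_i$. Hence the sum over
$s_1,\dots,s_n$ factors, and the letter $\pi_i$ contributes
\[
\sum_{s\in\{+,-\}}y^{\chi(s=-)}\,t^{\chi(s\ne d_{i-1})+\chi(s\ne d_i)}
=M(d_{i-1},d_i).
\]
The optional pairs of bars contribute $1/(1-t^2)$ for each gap. The remaining
factor $t$ appears because there is one more block than there are bars.
\end{proof}

We will also need the sum of the two cases $\eta=+$ and $\eta=-$. Since
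$M(+,+)+M(+,-)=(1+t)(1+yt)$ and $M(-,+)+M(-,-)=(1+t)(y+t)$, this sum is
\begin{equation}
\label{e-all}
\sum_{p\ge0}Z^\eps_p(\pi)\,t^p=\frac{t\,\wt(\eps d)}{(1-t)(1-t^2)^n}\cdot
\begin{cases}
1+yt,&\text{if $\eps d$ ends in $+$,}\\
y+t,&\text{if $\eps d$ ends in $-$.}
\end{cases}
\end{equation}

\section{Shuffle algebras}
\label{s-algebras}

\subsection{Definition and a recognition lemma}

The \textit{$\st$-class} $[\pi]_{\st}$ consists of the permutations that have
the same length and the same value of $\st$ as $\pi$. When $\st$ is
shuffle-compatible, its \textit{shuffle algebra} $\A_{\st}$ is the
$\Q$-algebra, graded by length, that has the $\st$-classes as a basis and in
which
\[
[\pi]_{\st}[\sigma]_{\st}=\sum_{\tau\in S(\pi,\sigma)}[\tau]_{\st}
\]
for disjoint $\pi$ and $\sigma$.

Call a function $\Phi$ from permutations to a $\Q$-algebra
\textit{multiplicative} if
$\Phi(\pi)\Phi(\sigma)=\sum_{\tau\in S(\pi,\sigma)}\Phi(\tau)$ for all disjoint
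$\pi$ and $\sigma$. The next lemma is a variant of \cite[Theorem 3.3]{GZ}.

\begin{lem}
\label{l-recognize}
Suppose that $\Phi$ is multiplicative and constant on $\st$-classes, and that
its values on distinct classes are linearly independent. Then $\st$ is
shuffle-compatible, and $[\pi]_{\st}\mapsto\Phi(\pi)$ defines an algebra
isomorphism from $\A_{\st}$ onto the span of these values.
\end{lem}

\begin{proof}
The number of shuffles of $\pi$ and $\sigma$ in a class $C$ is the coefficient
of $\Phi(C)$ in $\Phi(\pi)\Phi(\sigma)$. It therefore depends only on the
classes of $\pi$ and $\sigma$. The stated map sends a basis to a basis, and it
preserves products because $\Phi$ is multiplicative.
\end{proof}

\subsection{Hadamard products}

Let $H\coloneqq\Q[[t*]][x,y]$ be the algebra of polynomials in $x$ and $y$ whose
coefficients are power series in $t$, multiplied by the \textit{Hadamard
product}
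\[
\Bigl(\sum_p f_pt^p\Bigr)*\Bigl(\sum_p g_pt^p\Bigr)=\sum_p f_pg_pt^p .
\]
Its identity is $1/(1-t)$. Formulas that specify elements of $H$ are always to
be expanded using ordinary multiplication.

\section{Barred permutations and shuffle-compatibility}
\label{s-main}

\subsection{Shuffle-compatibility of
\texorpdfstring{$(\pk,\des)$, $(\lpk,\des)$, and $(\udr,\des)$}%
{(pk, des), (lpk, des), and (udr, des)}}

For $n\ge1$, and for $(j,k)$ as in parts (a), (b), and (c) of Proposition
\ref{p-values}, respectively, define the following elements of $H$:
\begin{align*}
P_{n,j,k}&\coloneqq
\frac{t^{j+1}(y+t)^{k-j}(1+yt)^{n-j-k-1}(1+y)^{2j+1}}{(1-t)^{n+1}}\,x^n,\\
L_{n,j,k}&\coloneqq
\frac{t^{j}(y+t)^{k-j}(1+yt)^{n-j-k}(1+y)^{2j}}{(1-t)^{n+1}}\,x^n,\\
U_{n,j,k}&\coloneqq
\frac{t^{j}(1+y)^{j-1}(1+yt^2)^{n-k-\ceil{j/2}}(y+t^2)^{k-\floor{j/2}}S_j}
{(1-t)(1-t^2)^{n}}\,x^n.
\end{align*}
Here $S_j=1+yt$ for odd $j$ and $S_j=y+t$ for even $j$. The following is our
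main theorem. Together with Theorem \ref{t-alt}, it comprises
\cite[Theorems 5.9--5.11]{GZ}.

\begin{thm}[Shuffle-compatibility of the three pairs]
\label{t-main}
Let $\st$ be $(\pk,\des)$, $(\lpk,\des)$, or $(\udr,\des)$, and let $G$ stand
for $P$, $L$, or $U$, respectively.
\begin{itemize}
\item[\normalfont(a)] The statistic $\st$ is shuffle-compatible.
\item[\normalfont(b)] The assignment
\[
[\pi]_{\st}\mapsto
\begin{cases}
G_{n,j,k},&\text{if $|\pi|=n\ge1$ and $\st(\pi)=(j,k)$,}\\
1/(1-t),&\text{if $|\pi|=0$,}
\end{cases}
\]
extends to an algebra isomorphism from $\A_{\st}$ onto the subalgebra of $H$
spanned by $1/(1-t)$ and the $G_{n,j,k}$.
\item[\normalfont(c)] In degree $n\ge1$, the dimension of $\A_{\st}$ is
$\floor{(n+1)^2/4}$, $\floor{n^2/4}+1$, or $\binom n2+1$, respectively.
\end{itemize}
\end{thm}

\begin{proof}
For $\pi$ of length $n$, let $\Phi(\pi)$ be, in the three cases,
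\[
x^n\sum_{p\ge0}Z^-_{2p}(\pi)\,t^p,\qquad
x^n\sum_{p\ge0}Z^+_{2p+1}(\pi)\,t^p,\qquad
x^n\sum_{p\ge0}Z^+_{p}(\pi)\,t^p.
\]
By Lemma \ref{l-merge}, $\Phi$ is a multiplicative function into $H$. It sends
the empty permutation to $1/(1-t)$.

Let $n\ge1$ and $\st(\pi)=(j,k)$. Then $\Phi(\pi)=G_{n,j,k}$, as we see by
taking the weights from \eqref{e-wt} and \eqref{e-table}:
\begin{itemize}
\item For $P$, use Lemma \ref{l-count} with the word ${-}d{+}$, and replace
$t^2$ by $t$.
\item For $L$, use Lemma \ref{l-count} with the word ${+}d{+}$, divide by $t$,
and replace $t^2$ by $t$.
\item For $U$, use \eqref{e-all} with the word ${+}d$, which ends in $+$
exactly when $j$ is odd.
\end{itemize}

Order the monomials in $t$ and $y$ first by the exponent of $t$ and then by the
exponent of $y$, as in the proof of \cite[Theorem 5.11]{GZ}. Taking the least
monomial of each factor, we find that the least monomial of $G_{n,j,k}/x^n$ is
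\[
t^{j+1}y^{k-j},\qquad t^{j}y^{k-j},\qquad\text{or}\qquad
t^{j}y^{k+1-\ceil{j/2}},
\]
respectively. In each case this monomial determines $(j,k)$. Series with
distinct least monomials are linearly independent, and the power of $x$
separates different lengths. So Lemma \ref{l-recognize} gives (a) and (b).

Finally, Proposition \ref{p-values} shows that the three dimensions are
\[
\sum_{j=0}^{\floor{(n-1)/2}}(n-2j),\qquad
1+\sum_{j=1}^{\floor{n/2}}(n-2j+1),\qquad
1+\sum_{j=2}^{n}(n-j+1),
\]
and these sums have the values stated in (c).
\end{proof}

\subsection{Shuffle-compatibility of
\texorpdfstring{$\udr$, $\pk$, $\lpk$, and $\des$}{udr, pk, lpk, and des}}

The first row of the next corollary is \cite[Theorem 5.12]{GZ}. The other rows
give the corresponding isomorphisms in \cite[Theorems 4.8, 4.10, and 4.6]{GZ}.

\begin{cor}[Shuffle-compatibility of the single statistics]
\label{c-single}
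Each statistic $\st$ below is shuffle-compatible. The algebra $\A_{\st}$ embeds
in $\Q[[t*]][x]$ by sending the empty class to $1/(1-t)$, and the class of
length $n\ge1$ and value $j$ to the series shown.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c|c}
\st&\text{series}&\text{values}&\text{dimension}\\ \hline
\udr&\dfrac{2^{j-1}t^j(1+t^2)^{n-j}}{(1-t)^2(1-t^2)^{n-1}}\,x^n
 &1\le j\le n&n\\
\pk&\dfrac{2^{2j+1}t^{j+1}(1+t)^{n-2j-1}}{(1-t)^{n+1}}\,x^n
 &0\le j\le\floor{(n-1)/2}&\floor{(n+1)/2}\\
\lpk&\dfrac{2^{2j}t^{j}(1+t)^{n-2j}}{(1-t)^{n+1}}\,x^n
 &0\le j\le\floor{n/2}&\floor{n/2}+1\\
\des&\dfrac{t^{j+1}}{(1-t)^{n+1}}\,x^n
 &0\le j\le n-1&n
\end{array}
\]
\end{cor}

\begin{proof}
Specializing $y$ preserves multiplicativity. The four rows come from setting
$y=1$ in $U$, $P$, and $L$, and $y=0$ in $P$. In each row the lowest power of
$t$ determines $j$, so Lemma \ref{l-recognize} applies. The ranges and
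dimensions follow from Proposition \ref{p-values}.
\end{proof}

\section{Miscellany}
\label{s-misc}

\subsection{A second description of the
\texorpdfstring{$(\pk,\des)$}{(pk, des)} shuffle algebra}
\label{s-alt}

The next result is \cite[Theorem 5.9 (c)]{GZ}. It is proved there using
reciprocity for rational generating functions; here a change of variables
suffices.

\begin{thm}
\label{t-alt}
The algebra $\A_{(\pk,\des)}$ is isomorphic to the subalgebra of $\Q[p,x,y]$
spanned by $1$ and the polynomials
\[
p^{n-a}(1+y)^n(1-y)^{n-2b}x^n,\qquad 0\le 2b\le a\le n-1.
\]
\end{thm}

\begin{proof}
Put $u=(1+y)/2$, $v=(1-y)/2$, and $w=(1+t)/(1-t)$. Then
\[
\frac{y+t}{1-t}=uw-v,\qquad\frac{1+yt}{1-t}=uw+v,\qquad
\frac{4t}{(1-t)^2}=w^2-1,
\]
so that
\[
P_{n,j,k}=\tfrac12u(w^2-1)\,
\bigl((uw)^2-u^2\bigr)^{j}(uw-v)^{k-j}(uw+v)^{n-1-j-k}\,x^n.
\]
Fix $n\ge1$. By Proposition \ref{p-values} (a), the product of the three powers
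runs over all monomials of degree $n-1$ in $(uw)^2-u^2$, $uw-v$, and $uw+v$,
where these are given degrees $2$, $1$, and $1$. This triple and the triple
$u^2$, $uw$, $v$, with the same degrees, are homogeneous polynomials in each
other. Hence the $P_{n,j,k}$ have the same span as the elements
\begin{equation}
\label{e-span}
(w^2-1)w^{r-1}\,u^{n-l}v^l\,x^n,\qquad r\ge1,\quad l\ge0,\quad n-l-r\in2\N.
\end{equation}

Let $E_r=\sum_{p\ge0}p^rt^p$. We have $E_1=(w^2-1)/4$ and
\[
E_{r+1}=t\,\frac{dE_r}{dt}=\frac{w^2-1}{2}\,\frac{dE_r}{dw}.
\]
By induction, $E_r/(w^2-1)$ is a linear combination of $w^{r-1},w^{r-3},\dots$
in which $w^{r-1}$ has a nonzero coefficient. So we may replace
$(w^2-1)w^{r-1}$ by $E_r$ in \eqref{e-span} without changing the span. Writing
$r=n-a$ and $l=a-2b$, we conclude from Theorem \ref{t-main} that the image of
$\A_{(\pk,\des)}$ in $H$ is spanned by $1/(1-t)$ and the elements
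\begin{equation}
\label{e-monomial}
E_{n-a}\,u^{n-a+2b}v^{a-2b}\,x^n,\qquad 0\le2b\le a\le n-1.
\end{equation}

These elements are linearly independent, because the $E_r$ are, and because for
fixed $n$ and $a$ the order of vanishing at $y=1$ determines $b$. Since
$E_r*E_s=E_{r+s}$, they multiply by adding their index triples $(n,a,b)$. The
polynomials in the statement are likewise linearly independent and multiply by
adding triples. Matching the two families, and matching $1/(1-t)$ with $1$,
gives the isomorphism.
\end{proof}

Setting $y=1$ in \eqref{e-monomial} and identifying $E_r$ with $p^r$ shows that
$\A_{\pk}$ is isomorphic to the span of $1$ and the $p^rx^n$ with
$1\le r\le n$ and $r\equiv n\pmod2$. Setting $y=0$ gives the same description
of $\A_{\des}$, without the parity condition. These are parts (c) of
\cite[Theorems 4.8 and 4.6]{GZ}.

\subsection{Shuffle-compatibility of
\texorpdfstring{$(\udr,\pk,\des)$}{(udr, pk, des)}}
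\label{s-triple}

Part (a) below was Conjecture 6.7 of \cite{GZ}, and was proved bijectively in
\cite{YY} and \cite{BS}. We have not found part (b) in the literature. For
$\pi$ of length $n$, let
\[
\Psi(\pi)\coloneqq
\Bigl(x^n\sum_{p\ge0}Z^+_p(\pi)\,t^p,\ \ x^n\sum_{p\ge0}Z^-_p(\pi)\,t^p\Bigr)
\in H\times H.
\]
For $n\ge1$, both entries are given explicitly by \eqref{e-all}.

\begin{thm}[Shuffle-compatibility of $(\udr,\pk,\des)$]
\leavevmode
\begin{itemize}
\item[\normalfont(a)] The statistics $(\udr,\pk,\des)$ and $(\udr,\pk)$ are
shuffle-compatible.
\item[\normalfont(b)] Sending the class of $\pi$ to $\Psi(\pi)$ embeds
$\A_{(\udr,\pk,\des)}$ in $H\times H$. The same map at $y=1$ embeds
$\A_{(\udr,\pk)}$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{l-merge}, $\Psi$ is multiplicative. In each of the lengths $0$
and $1$ there is a single class, on which $\Psi$ is nonzero. Let $n\ge2$, and
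write $j=\udr(\pi)$ and $k=\des(\pi)$. The weights of ${+}d$ and ${-}d$ differ
only in their first factors, so \eqref{e-all} gives
\[
\Psi(\pi)=(U_{n,j,k},\ \rho_{d_1}U_{n,j,k}),\qquad
\rho_+=\frac{t(1+y)}{1+yt^2},\qquad\rho_-=\frac{y+t^2}{t(1+y)}.
\]
Counting the runs of minus signs in ${+}d$ shows that
$\pk(\pi)=\floor{j/2}-\chi(d_1=-)$. The classes of length $n$ therefore
correspond to the attainable triples $(j,k,d_1)$, and $\Psi$ is constant on
each class.

A linear relation among the values of $\Psi$ on these classes reads
$X_++X_-=0$ and $\rho_+X_++\rho_-X_-=0$, where $X_\pm$ is the part of the first
entry that comes from classes with $d_1=\pm$. Since $\rho_+\ne\rho_-$, we get
$X_+=X_-=0$. Each $X_\pm$ is a combination of distinct $U_{n,j,k}$, so all
coefficients vanish by Theorem \ref{t-main}. Now Lemma \ref{l-recognize}
applies. At $y=1$ we still have $\rho_+\ne\rho_-$, and the same argument with
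Corollary \ref{c-single} handles $(\udr,\pk)$.
\end{proof}

\subsection{A note on quasisymmetric functions}

For completeness, we derive the general criterion \cite[Theorem 4.3]{GZ},
although we have not needed it. This argument is standard, and we claim no
novelty for it.

For $\pi$ of length $n$, let $F_\pi=\sum x_{i_1}\cdots x_{i_n}$, summed over all
$1\le i_1\le\cdots\le i_n$ such that $i_m<i_{m+1}$ whenever $\pi_m>\pi_{m+1}$.
The distinct series $F_\pi$, one for each length and direction word, form the
fundamental basis of the algebra $\QSym$ of quasisymmetric functions
\cite{Gessel}. A \textit{descent statistic} is one that depends only on the
length and the direction word.

\begin{prop}
A descent statistic $\st$ is shuffle-compatible if and only if there are a
$\Q$-algebra $A$ with a basis $\{u_C\}$ indexed by the $\st$-classes and a
homomorphism $\phi\colon\QSym\to A$ with $\phi(F_\pi)=u_{[\pi]_{\st}}$ for all
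$\pi$. In that case, $C\mapsto u_C$ defines an isomorphism $\A_{\st}\to A$.
\end{prop}

\begin{proof}
The series $F_\pi$ counts factorizations of $\pi$ into an infinite sequence of
possibly empty increasing blocks, where each letter of the $i$th block has
weight $x_i$. Merging blocks as in Lemma \ref{l-merge} shows that
$\pi\mapsto F_\pi$ is multiplicative. If $\phi$ exists, apply Lemma
\ref{l-recognize} to $\pi\mapsto\phi(F_\pi)$. Conversely, if $\st$ is
shuffle-compatible, take $A=\A_{\st}$ and $\phi(F_\pi)=[\pi]_{\st}$. This linear
map is well defined because $\st$ is a descent statistic, and it preserves
products because both sides are multiplicative functions of $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
D. Baker-Jarvis and B. E. Sagan, \emph{Bijective proofs of shuffle
compatibility results}, Adv. in Appl. Math. \textbf{113} (2020), 101973.

\bibitem{Gessel}
I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew
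Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{GS}
I. M. Gessel and R. P. Stanley, \emph{Stirling polynomials}, J. Combin. Theory
Ser. A \textbf{24} (1978), 24--33.

\bibitem{GZ}
I. M. Gessel and Y. Zhuang, \emph{Shuffle-compatible permutation statistics},
Adv. Math. \textbf{332} (2018), 85--141; arXiv:1706.00750.

\bibitem{Grinberg}
D. Grinberg, \emph{Shuffle-compatible permutation statistics II: the exterior
peak set}, Electron. J. Combin. \textbf{25} (2018), no.~4, Paper 4.17.

\bibitem{GV}
D. Grinberg and E. A. Vassilieva, \emph{The algebra of extended peaks},
arXiv:2301.00309.

\bibitem{Petersen}
T. K. Petersen, \emph{Enriched $P$-partitions and peak algebras}, Adv. Math.
\textbf{209} (2007), 561--610.

\bibitem{Stanley}
R. P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc.
\textbf{119} (1972).

\bibitem{Stembridge}
J. R. Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer. Math. Soc.
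\textbf{349} (1997), 763--788.

\bibitem{Tripathi}
R. Tripathi, \emph{Analysis of the asymmetric shelf shuffle},
arXiv:2606.18047.

\bibitem{YY}
L. Yang and S. H. F. Yan, \emph{On a conjecture concerning shuffle-compatible
permutation statistics}, Electron. J. Combin. \textbf{29} (2022), no.~3,
Paper 3.3.

\bibitem{Zhuang}
Y. Zhuang, \emph{Eulerian polynomials and descent statistics}, Adv. in Appl.
Math. \textbf{90} (2017), 86--144.

\end{thebibliography}

\end{document}
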